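\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\title[Real orbits via nearest points]
{Real orbits on complex symmetric spaces \\ via nearest points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\tors}[1]{{}_{2}#1}
\newcommand{\ii}{\boldsymbol{i}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\lf}{\mathfrak{l}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Ho}{\mathrm{H}^1}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Let $X=G/H$ be a symmetric variety of a complex semisimple group, with all data defined over $\RR$. Cupit-Foutou and Timashev parametrized the $G(\RR)$-orbits on $X(\RR)$ by twisted conjugacy classes in a finite subgroup of a split torus. We give a short self-contained proof of their theorem. Existence and uniqueness of the representatives both come from one lemma on nearest points in a compact group, and no conjugacy theorem is needed.
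\end{abstract}

\maketitle

\section*{Introduction}

Real objects that become isomorphic over $\CC$ need not be isomorphic over $\RR$. For nondegenerate quadratic forms the discrepancy is measured by Sylvester's law of inertia, which has two halves. Every form is equivalent to a diagonal one with entries $\pm1$, and two such diagonal forms are equivalent only if they differ by a permutation.

For a homogeneous variety $X=G/H$ defined over $\RR$, the analogous task is to list the orbits of $G(\RR)$ on $X(\RR)$. Galois cohomology matches them with the kernel of $\Ho(\RR,H)\to\Ho(\RR,G)$, but this kernel still has to be computed.

The case where $G$ is semisimple and $H$ is symmetric was taken up by A.~Borel and L.~Ji \cite[II.6]{BJ}. It was settled by S.~Cupit-Foutou and D.~A.~Timashev \cite[Thm.\,4.1]{CFT}, who corrected the earlier answer. They showed that every class in the kernel meets a certain finite group $T_1\cap H$, and does so in one orbit of a group $N_0$ acting by twisted conjugation. Their proof, the only one we have found in print, passes to the compact form of $G$ and then uses a separate structure theorem for each half. Existence of representatives rests on Hoogenboom's decomposition of a compact group with two involutions \cite[Chap.\,6]{Ho}, which they reprove by studying the critical values of a product map; another proof is in \cite[\S3]{Mat}. Uniqueness rests on Rossmann's conjugacy theorem for maximal split tori \cite{Ro}, applied to a twisted real structure.

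This note keeps the passage to the compact form and replaces both structure theorems by a single short lemma. Existence is immediate from the lemma, and uniqueness follows from it by letting generic points tend to the two given representatives. We take for granted only the polar decomposition and the basic properties of shortest geodesics. No root system, slice theorem or conjugacy theorem is used, not even the conjugacy of maximal tori.

The geometric ideas come from the theory of polar actions. The action that we consider was introduced by Hermann \cite{He}, and reaching an orbit along a shortest geodesic is a standard device of that theory \cite[\S1.1]{Go}. Passing to the limit from regular points is the method of Magata \cite[Thm.\,3.1]{Mag}. Our contribution is the observation that these two devices and one computation of a normal space prove the whole theorem, without any of the surrounding theory.

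Section~\ref{notation} fixes the setting. Section~\ref{cosets} contains the lemma on nearest points. In Section~\ref{Galois} we translate the problem into one about double cosets in the compact form. The theorem is proved in Section~\ref{results} as Theorem~\ref{main}, and its geometric version \cite[Thm.\,4.3]{CFT} is recovered in Corollary~\ref{slice}.

\section{Notation and standing assumptions}
\label{notation}

\subsection{\relax}

The setting is that of \cite[\S1]{CFT}. Thus $G$ is a connected complex semisimple group with a real structure $\sigma$, so that $G(\RR)=G^\sigma$. The subgroup $H\subseteq G$ is algebraic, $\sigma$-stable and possibly disconnected, and $\h=\g^\theta$ for an involutive algebraic automorphism $\theta$ of $G$. The variety $X=G/H$ has base point $x_0$ and real structure $gx_0\mapsto\sigma(g)x_0$.

As in \cite{CFT}, we fix a Cartan involution $\tau$ of the complex group $G$ such that $\tau(H)=H$ and $\theta,\sigma,\tau$ commute pairwise. Put
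$$U=G^\tau,\qquad L=H\cap U,\qquad K=G^\sigma\cap U.$$
These groups are compact and $U$ is connected. The Lie algebras of $L$ and $K$ are $\lf=\uu^\theta$ and $\kk=\uu^\sigma$.

\subsection{\relax}

We use the \emph{polar decomposition} \cite[Chap.\,5, \S2]{OV} in the following form. Each $g\in G$ is uniquely written as $g=\pi(g)\exp\eta$ with $\pi(g)\in U$ and $\eta\in\ii\uu$. If $g\in H$, then $\pi(g)\in L$ and $\eta\in\ii\lf$. Uniqueness gives
\begin{equation}\label{pi}
\pi(ugv)=u\,\pi(g)\,v\quad(u,v\in U),\qquad \pi(\sigma(g))=\sigma(\pi(g)).
\end{equation}
In particular, $\pi(G^\sigma)=K$.

\subsection{\relax}

Let $\aaa$ be a maximal Abelian subspace of $\{\xi\in\uu\mid\theta\xi=\sigma\xi=-\xi\}$, and put $A=\exp\aaa$. The closure of $A$ is a compact torus inverted by $\theta$ and $\sigma$, so it equals $A$ by maximality. Its complexification
$$T_1=A\cdot\exp\ii\aaa$$
is the split torus of \cite[2.1]{CFT}, where $\ii\aaa$ and $A$ are called $\mathfrak t_1^+$ and $T_1^-$.

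Put $\Gamma=T_1\cap H$. Since $\h$ meets the Lie algebra of $T_1$ trivially, $\Gamma$ is a finite subgroup of $T_1$. Hence it is contained in $A$.

\subsection{\relax}

For $g\in G$ put $c(g)=g\sigma(g)^{-1}$. Then
\begin{equation}\label{c}
c(hg)=h\,c(g)\,\sigma(h)^{-1},\qquad c(g')=c(g)\iff g'\in gG^\sigma,
\end{equation}
and $c(t)=t^2$ for $t\in A$. The group $H$ acts on $G$ by \emph{twisted conjugation}:
$$h:z\mapsto hz\sigma(h)^{-1}=hzh^{-1}\cdot c(h).$$
The stabilizer of the set $T_1$ for this action is the subgroup
$$N_0=\{n\in N_H(T_1)\mid c(n)\in T_1\}.$$
Consequently $N_0$ acts on $\Gamma$ by twisted conjugation.

\section{Generalities on double cosets}
\label{cosets}

The negative of the Killing form on $\uu$ is invariant under $\Ad U$, $\theta$ and $\sigma$. It defines a bi-invariant Riemannian metric on $U$, with distance $d$. The double cosets $LgK$, $g\in U$, are the orbits of an isometric action of $L\times K$, and so they are compact submanifolds of $U$.

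We need two textbook facts \cite[Chaps.\,1 and 3]{CE}. Any two points $a,b\in U$ are joined by a shortest geodesic, which has the form $\lambda\mapsto\exp(\lambda\xi)a$, $0\le\lambda\le1$, with $\xi\in\uu$. A geodesic realizing the distance between two submanifolds is orthogonal to both.

Call $a\in A$ \emph{generic} if $\chi(a)^4\ne1$ for every nontrivial weight $\chi$ of $A$ in $\g$. This excludes finitely many proper closed subgroups of a torus, so generic elements are dense in $A$.

\begin{lemma}\label{nearest}
Let $a\in A$ be generic.
\begin{enumerate}
\item[(i)] For any $g\in U$, every point of $LgK$ nearest to $a$ lies in $A$.
\item[(ii)] If $hak\in A$ for some $h\in L$ and $k\in K$, then $h\in N_0$.
\end{enumerate}
\end{lemma}

\begin{remark}
Part (i) implies Hoogenboom's decomposition $U=LAK$. In the language of polar actions, the lemma records the two basic properties of the section $A$ at a regular point; cf.\ \cite[Def.\,2.1]{Mag}. Matsuki \cite{Mat} describes $L\backslash U/K$ completely, even for involutions that do not commute. None of these results is used below.
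\end{remark}

\begin{proof}[Proof of Lemma~\ref{nearest}]
The normal space to $LgK$ at $g$, moved to the identity by right translation, is
$$\nu(g)=\bigl(\lf+\Ad(g)\kk\bigr)^\perp\subseteq\uu.$$
Clearly $\nu(hgk)=\Ad(h)\nu(g)$ for $h\in L$ and $k\in K$.

Let $t\in A$. A vector $\xi\in\uu$ lies in $\nu(t)$ if and only if $\theta$ negates $\xi$ and $\sigma$ negates $\Ad(t^{-1})\xi$. Since $\sigma(t)=t^{-1}$, these conditions read
\begin{equation}\label{normal}
\theta\xi=-\xi,\qquad\sigma\xi=-\Ad(t^{-2})\xi.
\end{equation}
In particular, $\aaa\subseteq\nu(t)$. Since $\theta(t)=t^{-1}$ as well, \eqref{normal} implies
$$\Ad(t^2)\xi=\theta\sigma\xi=\sigma\theta\xi=\Ad(t^{-2})\xi,$$
that is, $\Ad(t^4)\xi=\xi$. For $t=a$ this forces $\xi$ to be fixed by $\Ad A$. Then $\xi$ commutes with $\aaa$ and $\theta\xi=\sigma\xi=-\xi$, so $\xi\in\aaa$ by maximality. Thus $\nu(a)=\aaa$.

(i) Let $b\in LgK$ be nearest to $a$, and let $\exp(\lambda\xi)a$ be a shortest geodesic from $a$ to $b$. As $L\times K$ acts by isometries, this geodesic realizes the distance between $LaK$ and $LgK$. Hence $\xi\in\nu(a)=\aaa$, and $b=\exp(\xi)a\in A$.

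(ii) Put $b=hak$. Then $\aaa\subseteq\nu(b)=\Ad(h)\nu(a)=\Ad(h)\aaa$, so $h$ normalizes $\aaa$ and hence $T_1$. By \eqref{c} we have $b^2=ha^2h^{-1}\cdot c(h)$, whence $c(h)\in T_1$.
\end{proof}

\section{Galois cohomology and the compact form}
\label{Galois}

Recall that $\Ho(\RR,H)$ is the set of twisted conjugacy classes $[z]$ of elements $z\in H$ with $\sigma(z)=z^{-1}$. The kernel of the map to $\Ho(\RR,G)$ consists of the classes $[c(g)]$, where $g$ runs over
$$D=\{g\in G\mid c(g)\in H\}.$$
By \eqref{c}, two elements of $D$ give the same class exactly when they lie in the same double coset $HgG^\sigma$. Also, the point $g^{-1}x_0$ is real exactly when $g\in D$. So the maps $g\mapsto[c(g)]$ and $g\mapsto g^{-1}x_0$ induce the familiar bijections (cf.\ \cite[I.5.4]{Se})
\begin{equation}\label{dict}
\Ker[\Ho(\RR,H)\to\Ho(\RR,G)]\;\simeq\;H\backslash D/G^\sigma\;\simeq\;X(\RR)/G(\RR).
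\end{equation}

\begin{lemma}\label{compact}
For every $g\in D$, the set $HgG^\sigma\cap U$ is a single double coset of $L$ and $K$.
\end{lemma}

\begin{remark}
This is a double coset version of \cite[Lemma 3.2]{CFT}; see also \cite[II.5.5]{BJ} and \cite[Thm.\,5.3]{Br}. The idea of the proof is the same as in \cite{CFT}.
\end{remark}

\begin{proof}[Proof of Lemma~\ref{compact}]
Write $z=c(g)=v\exp(2\eta)$ with $v\in L$ and $\eta\in\ii\lf$. Comparing the polar decompositions of the two sides of $\sigma(z)=z^{-1}$ gives $\sigma\eta=-\Ad(v)\eta$. The element $h=\exp(\sigma\eta)=v\exp(-\eta)v^{-1}$ of $H$ therefore satisfies
$$c(hg)=v\exp(-\eta)v^{-1}\cdot v\exp(2\eta)\cdot\exp(-\eta)=v.$$
Thus $hg=v\sigma(hg)$. By \eqref{pi}, the element $u=\pi(hg)$ satisfies $u=v\sigma(u)$ too. So $c(u)=c(hg)$, and $u\in hgG^\sigma\cap U$.

Now suppose that $u'\in U$ and $u'r=h'u$ with $h'\in H$ and $r\in G^\sigma$. Applying $\pi$ gives $u'\pi(r)=\pi(h')u$, so $u'\in LuK$.
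\end{proof}

\section{Results}
\label{results}

\subsection{Real orbits in terms of cocycles}

Every $s\in\Gamma$ can be written as $s=t^2=c(t)$ with $t\in A$. Hence $[s]$ lies in the kernel, and \eqref{dict} matches it with the $G(\RR)$-orbit of $t^{-1}x_0=tx_0$.

\begin{theorem}[Cupit-Foutou--Timashev]\label{main}
Let $N_0$ act on $T_1\cap H$ by twisted conjugation. The map $s\mapsto[s]$ and \eqref{dict} induce bijections
$$(T_1\cap H)/N_0\;\simeq\;\Ker[\Ho(\RR,H)\to\Ho(\RR,G)]\;\simeq\;X(\RR)/G(\RR).$$
\end{theorem}

\begin{proof}
The first map is well defined because $N_0\subseteq H$. We show that it is bijective.

\emph{Surjectivity.} By Lemma~\ref{compact}, any class in the kernel equals $[c(g)]$ for some $g\in D\cap U$. The compact set $LgK$ has a point $t$ nearest to a given generic element of $A$, and $t\in A$ by Lemma~\ref{nearest}(i). Then $[c(g)]=[t^2]$ and $t^2\in\Gamma$.

\emph{Injectivity.} Let $s=t^2$ and $s'=(t')^2$ lie in $\Gamma$, with $t,t'\in A$, and suppose that $[s]=[s']$. By \eqref{dict} and Lemma~\ref{compact}, $t=ht'k$ for some $h\in L$ and $k\in K$.

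Choose sequences of generic elements $a_j\to t$ and $a_j'\to t'$. Let
$$b_j=h_ja_j'k_j\qquad(h_j\in L,\ k_j\in K)$$
be a point of $La_j'K$ nearest to $a_j$. Lemma~\ref{nearest}(i) for $a_j$ gives $b_j\in A$, and then Lemma~\ref{nearest}(ii) for $a_j'$ gives $h_j\in N_0$. Moreover,
$$d(a_j,b_j)\le d(a_j,ha_j'k)\le d(a_j,t)+d(t',a_j')\to0,$$
so $b_j\to t$. Since $d(h_jt'k_j,b_j)=d(t',a_j')\to0$, we also have $h_jt'k_j\to t$. Applying $c$, we obtain
$$h_js'\sigma(h_j)^{-1}\to s.$$
This sequence lies in the finite set $\Gamma$, so it equals $s$ for large $j$. Hence $s$ and $s'$ lie in one $N_0$-orbit.
\end{proof}

\begin{remark}
Semisimplicity served only to supply $\tau$ and the metric. The proof applies unchanged to a connected reductive $G$ with given $\theta,\sigma,\tau,H$ as in Section~\ref{notation}, using any inner product on $\uu$ invariant under $\Ad U$, $\theta$ and $\sigma$.
\end{remark}

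\subsection{Real orbits in terms of a slice}

Put
$$\tors{T_1}=\{t\in T_1\mid t^2=1\},\qquad\tors{Z}=\{tx_0\mid t\in T_1,\ t^2\in\Gamma\}.$$
Every $t\in T_1$ with $t^2\in\Gamma$ has finite order and so lies in $A$. Thus $\tors{Z}\subseteq X(\RR)$. For $n\in N_0$ we have $c(n)\in\Gamma$, and we choose $q(n)\in A$ with $q(n)^2=c(n)$.

\begin{corollary}[{\cite[Thm.\,4.3]{CFT}}]\label{slice}
The rule $n:x\mapsto q(n)nx$ defines an action of $N_0$ on $\tors{Z}/\tors{T_1}$. Every $G(\RR)$-orbit on $X(\RR)$ meets $\tors{Z}$ in the preimage of exactly one $N_0$-orbit, and this gives a bijection between the two orbit sets.
\end{corollary}

\begin{proof}
Let $\Gamma^2$ be the group of squares in $\Gamma$. The map $tx_0\mapsto t^2$ identifies $\tors{Z}/\tors{T_1}$ with $\Gamma/\Gamma^2$. The group $\Gamma$ is normal in $N_0$, and its twisted action on itself is multiplication by squares. Hence $N_0$ acts on $\Gamma/\Gamma^2$, with the same orbit set as on $\Gamma$. This action is given by the stated rule, because
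$$q(n)ntx_0=q(n)ntn^{-1}x_0\qquad\text{and}\qquad\bigl(q(n)ntn^{-1}\bigr)^2=nt^2\sigma(n)^{-1}.$$
The orbit of $tx_0$ corresponds to $[t^2]$, so Theorem~\ref{main} completes the proof.
\end{proof}

\end{document}
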